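# Hats of Many Colors: The Constant in the Losing Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the hats game with $n$ players and $q$ colors, each player sees the other hats and either guesses his own color or passes. The team needs one correct guess and no wrong one. Lenstra and Seroussi left open whether the least losing probability is nearer to their sphere-covering bound, about $(q-1)/n$, or to Alon's upper bound, about $(q-1)\log n/n$. We show that for every sufficiently large fixed $q$ it lies between $(q-q^{-\kappa q^{1/3}}-o(1))/n$ and $(q+o(1))/n$, where $\kappa>0$ is absolute. The upper bound holds for all $q$ and is approached by polynomial-time strategies. We also show that the sphere-covering bound is asymptotically unattainable for every $q\ge3$.

## 1 Introduction

Each of $n$ players receives a hat whose color is drawn uniformly and independently from $Q=\{0,\dots,q-1\}$. Each player sees all hats but his own, and all players simultaneously guess or pass. The team wins if somebody guesses and all guesses are correct. Let $P(n,q)$ be the least possible losing probability.

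A *line in direction $i$* consists of $q$ points of $Q^n$ that agree outside coordinate $i$. Lenstra and Seroussi [1] showed that $P(n,q)$ is the least density of a *strong covering*, that is, a set $C\subseteq Q^n$ with the following property:

> Every point outside $C$ lies on a line whose other $q-1$ points belong to $C$.

They gave the lower bound $(q-1)/(n+q-1)$ and efficient coverings of density $n^{-\Omega(1/\log q)}$. They also reported Alon's upper bound $(q-1+o(1))\log n/n$, and asked for the gap to be closed and for an efficient construction matching Alon's bound.

Tantipongpipat [2] studied fixed $n$ and large $q$. For fixed $q$, the logarithm can be removed using the Turán systems of Pikhurko [3]. Applied to the set of players wearing color $0$, the improved systems of Gao, Kuang, Pikhurko and Wang [4] give $P(n,q)\le(4q+o(1))/n$. Our subject is the constant.

**Theorem.** *In the following statements $q$ is fixed and $n\to\infty$.*

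*(a) For $q\ge2$, $\limsup nP(n,q)\le q$. For each fixed $\delta>0$, a deterministic polynomial-time strategy loses with probability at most $(q+\delta)/n$ for all large $n$.*

*(b) There are absolute constants $\kappa>0$ and $q_0$ such that, for $q\ge q_0$,*
$$\liminf nP(n,q)\ \ge\ q-q^{-\kappa q^{1/3}}.$$

*(c) For $q\ge3$, $\ \liminf nP(n,q)\ge q(q-1)^2/((q-1)^2+1)>q-1$.*

Part (b) is the main result. Counting in two-dimensional faces gives (c), which leaves a gap of order $1/q$. Part (b) makes the gap smaller than every power of $1/q$. We do not prove that the limit is exactly $q$.

In Section 2 we prove (a) by a version of Rödl's nibble [5], with reweighted selection probabilities as in [6]. We complete the covering by a recursion of the kind used in [3, 7]. In Section 3 we prove (b) and (c). The last step combines symmetrization with Markov's inequality for polynomials, a method familiar from Nisan and Szegedy [8]. Section 4 discusses a restricted game and what remains open.

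## 2 Small Strong Coverings

Associate with $w\in Q^n$ its zero set $W=\{i:w_i=0\}$. A family $\mathcal C$ of sets *covers* $W$ if $W-t\in\mathcal C$ for some $t\in W$. In that case, all other points on the line through $w$ in direction $t$ have their zero set in $\mathcal C$.

**Proposition 1** *For $\delta>0$ and large $n$, there is a random family $\mathcal C$ such that, for an independent uniform $w$,*
$$\Pr(W\in\mathcal C)\le(q+\delta)/n,\qquad \Pr(W\text{ is not covered})\le\delta.$$

The proof occupies Sections 2.1 and 2.2. We choose an integer $L>2/\delta^2$, then a large prime $f$, and put $K=f^{L+1}$ and $M=fK$. These are constants as $n\to\infty$.

### 2.1 Nested sets of blocks

Ignoring fewer than $K$ players, divide the players into equal blocks $V_1,\dots,V_K$. The *profile* $\mathbf a$ of $W$ has entries $a_j=|W\cap V_j|$. Let $\bar a_j\in\{0,\dots,M-1\}$ be the residue of $a_j$ modulo $M$, and put $\|\mathbf a\|=\sum_j\bar a_j$.

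Choose independent uniform vectors $v_{j,h}\in\mathbb F_f^{KM}$, and attach to $\mathbf a$ the list $(v_{j,h}:1\le h\le\bar a_j)$. The *$d$-corank* of $\mathbf a$ is the codimension in $\mathbb F_f^d$ of the span of this list, truncated to its first $d$ coordinates. It is nondecreasing in $d$. We make the following definitions.

- $\mathbf a$ is *regular* if its $(\|\mathbf a\|-1)$-corank is zero.
- $A_\ell(\mathbf a)$ is the set of $j$ for which $\mathbf a-\mathbf e_j$ has positive $(\|\mathbf a\|-\ell)$-corank. If some $\bar a_j=0$, put $A_\ell(\mathbf a)=\emptyset$. Thus $A_1\supseteq\dots\supseteq A_{L+1}$.
- $B_\ell$ is the set of profiles $\mathbf b$, with all residues in $[1,M-2]$, whose $(\|\mathbf b\|-\ell)$-corank is zero and whose $(\|\mathbf b\|+1-\ell)$-corank is positive.
- For such $\mathbf b$, $N_h(\mathbf b)$ is the set of $i$ for which $\mathbf b-\mathbf e_i$ has $(\|\mathbf b\|+1-h)$-corank at least two.
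- $J(\mathbf b)$ is the set of $j\notin N_1(\mathbf b)$ for which $b_j<|V_j|$ and $\mathbf b+\mathbf e_j$ is regular.

Call $j$ an *$\ell$-pointer* of $\mathbf a$ if $\mathbf b=\mathbf a-\mathbf e_j\in B_\ell$ and $j\in J(\mathbf b)$. In this situation
$$j\notin A_{\ell+1}(\mathbf a),\qquad A_h(\mathbf a)=N_h(\mathbf b)\sqcup\{j\}\quad(1\le h\le\ell).\tag{1}$$
The first statement follows from the definition of $B_\ell$. For the second, in dimension $\|\mathbf a\|-h$ the last vector of block $j$ is outside the span of the list of $\mathbf b$. Adding it therefore lowers the corank of $\mathbf b-\mathbf e_i$ by exactly one for each $i\ne j$.

A union bound over hyperplanes gives, for every $\mathbf b$,
$$\Pr(\mathbf b\in B_\ell)\le f^{1-\ell}/(f-1).\tag{2}$$

The profile of a random $W$ is regular, with all residues in $[2,M-2]$, with probability $1-O(1/f)-o(1)$. Given this, the relations among its list in dimensions $\|\mathbf a\|-h$ form a uniformly random flag $R_1\subset\dots\subset R_{L+1}$, with $\dim R_h=h$. Up to probability $O(1/f)$, we may generate the flag by independent uniform vectors.

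Now $j$ is an $\ell$-pointer exactly when $R_\ell$ vanishes at the last position of block $j$, $R_{\ell+1}$ does not, and $R_1$ does not vanish at the preceding position. These events are independent for different $j$, with probability $f^{-\ell}(1-1/f)^2$. Hence, as $f\to\infty$, with probability tending to one,
$$\#\{\ell\text{-pointers}\}\sim Kf^{-\ell}\qquad(1\le\ell\le L).\tag{3}$$

### 2.2 Covering almost everything

Fix the vectors. Put $\gamma_\ell=qf^\ell/L$ and $\rho_0=1$, and define
$$\lambda_\ell(\mathbf a)=\frac{\gamma_\ell}{n}\sum_{\ell\text{-pointers }j}a_j,\qquad 
\rho_\ell(\mathbf a)=\rho_{\ell-1}(\mathbf a)\,e^{-\lambda_\ell(\mathbf a)/\rho_{\ell-1}(\mathbf a)}.$$
The $\rho_\ell$ are bounded below independently of $n$.

Initially all sets are *alive*. At stage $\ell=1,\dots,L$, a set $X$ with profile $\mathbf b\in B_\ell$ has a *key*, consisting of $\ell$, $\mathbf b$, and the part of $X$ outside the blocks $N_\ell(\mathbf b)$. Each key has an independent coin, with success probability
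$$\frac{\gamma_\ell}{n}\prod_{j\in J(\mathbf b)}\rho_{\ell-1}(\mathbf b+\mathbf e_j)^{-1}.$$
We put $X$ into $\mathcal C$ if its coin succeeds and all sets $X+t$, with $t\in V_j\setminus X$ and $j\in J(\mathbf b)$, were alive after stage $\ell-1$. These sets then die. Every dead set is covered.

Whether $W$ is alive after stage $\ell$ depends only on its profile $\mathbf a$ and its part outside the blocks $A_{\ell+1}(\mathbf a)$. Indeed, by induction and (1), the selection of $X$ depends only on $\mathbf b$ and its part outside $N_\ell(\mathbf b)$. Moreover, $A_{\ell+1}(\mathbf a)\subseteq N_\ell(\mathbf a-\mathbf e_j)$ for each $\ell$-pointer $j$.

Call two sets *separated* if their profiles differ, or if they have the same profile $\mathbf a$ and differ outside the blocks $A_1(\mathbf a)$.

**Proposition 2** *For fixed $s$, any $s$ pairwise separated sets, with profiles $\mathbf a^1,\dots,\mathbf a^s$, are all alive after stage $\ell$ with probability $\prod_i\rho_\ell(\mathbf a^i)+o(1)$, uniformly in the sets.*

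**Proof.** We use induction on $\ell$, for all $s$ at once. A *candidate* is a triple $(W,j,t)$, where $W$ is one of the given sets, $j$ is an $\ell$-pointer of its profile, and $t\in W\cap V_j$. Let $\mathbf b$ be the profile of $W-t$. For each $j'\in J(\mathbf b)-j$, choose one *companion* $W-t+t'$ with $t'\in V_{j'}\setminus W$. Its status after stage $\ell-1$ does not depend on $t'$.

By (1), $j\notin A_1(\mathbf b+\mathbf e_{j'})$. Thus any fixed set is separated from this companion for all but at most one $t$. It follows that all but $O(1)$ of the $O(n)$ candidates have companions separated from the given sets. Likewise, all but $O(n)$ pairs of candidates have mutually separated companions.

Distinct candidates with the same $j$ have distinct keys, by separation and (1). If two candidates with different $j$ share a key, then their sets and pointers determine both deleted elements. So only $O(1)$ keys are shared.

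Condition on all the given sets being alive after stage $\ell-1$. Let $Y$ be the sum of the coin probabilities of the candidates whose companions are all alive. Given the earlier stages, no given set dies at stage $\ell$ with probability $e^{-Y}+O(1/n)$. The induction hypothesis gives
$$\mathbb EY=y+o(1),\quad \mathbb EY^2=y^2+o(1),\qquad y=\sum_i\frac{\lambda_\ell(\mathbf a^i)}{\rho_{\ell-1}(\mathbf a^i)}.$$
Hence $\mathbb Ee^{-Y}=e^{-y}+o(1)$, as required. □

**Proof of Proposition 1.** By Proposition 2, a set with profile in $B_\ell$ is selected at stage $\ell$ with probability $(\gamma_\ell+o(1))/n$. By (2),
$$n\Pr(W\in\mathcal C)\le qf/(f-1)+o(1).$$

With high probability $a_j\sim n/(qK)$ for all $j$. By (3), for large $f$ all $\lambda_\ell$ are then arbitrarily close to $1/L$, with probability arbitrarily close to one.

If all $\lambda_\ell$ equal $1/L$, then $\rho_L<\delta/2$. Otherwise each step would decrease $\rho$ by at least $1/L-1/(\delta L^2)$, giving $\rho_L\le1/(\delta L)<\delta/2$. Continuity and Proposition 2 finish the proof. □

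### 2.3 An efficient strategy

Let $\delta$ be small and $\alpha=\sqrt\delta$. Set aside $\lfloor\alpha n\rfloor$ players, and apply Proposition 1 to the others. Define $C$ as follows.

- If their zero set belongs to $\mathcal C$, the configuration is in $C$.
- If not, but their zero set is covered, the configuration is outside $C$.
- Otherwise, decide recursively from the players set aside. For bounded $n$, take $C=Q^n$.

This is a strong covering. Its expected density $\pi(n)$ satisfies
$$\pi(n)\le\frac{q+\delta}{(1-\alpha)n}+\delta\,\pi(\lfloor\alpha n\rfloor).$$
Since $\delta/\alpha=\alpha<1$, the sequence $n\pi(n)$ is bounded, with upper limit at most $(q+\delta)/(1-\alpha)^2$. A player declares $0$ if that is the only color placing the configuration outside $C$, and otherwise passes. This wins everywhere outside $C$.

It remains to remove the randomness. Fix a configuration and the vectors. Membership in $C$ depends on polynomially many coins, whose keys can be listed in polynomial time. Approximate each coin using $O(\log n)$ fair bits, with total error $O(n^{-2})$. Since $L$ is constant, membership is a polynomial-size, constant-depth circuit in these bits.

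Braverman [9] proved that any $(\log(S/\eta))^{O(h^2)}$-wise independent distribution of uniform bits changes the acceptance probability of a depth-$h$, size-$S$ AND/OR/NOT circuit by at most $\eta$. First hash the keys to $O(\log n)$ bits, by evaluating them as polynomials at a random point of a field of polynomial size. The relevant keys collide with probability $O(n^{-2})$. Then obtain the coin bits by evaluating a random polynomial of polylogarithmic degree, over a binary field, at the hashed keys. Each membership probability changes by $O(n^{-2})$.

The whole construction now uses a seed of polylogarithmic length. Reserve $\lfloor\sqrt n\rfloor$ players who always pass. Their hats, read as a number in base $q$ and reduced modulo the number of seeds, supply the seed with error $o(n^{-2})$. Each remaining player needs $q$ membership tests. Since $\delta$ is arbitrary, (a) follows. □

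## 3 Lower Bounds

### 3.1 Active lines

Let $C$ be a smallest strong covering, and put
$$m=q-1,\qquad \theta=m/q,\qquad c=n|C|/q^n.$$
By (a), $c$ is bounded. **Throughout this section, we omit additive terms that tend to zero as $n\to\infty$ for fixed $q$. Constants in $O(\cdot)$ are absolute.**

For each $w\notin C$, choose one line through $w$ whose other points lie in $C$. We call this line *active*, $w$ its *head*, and its direction $\iota(w)$ the *leader* of $w$. Points with the same leader form a *class*. For $x\in C$, let $D(x)$ be the set of directions of active lines through $x$, and let $d(x)=|D(x)|/n$. For $i\in D(x)$, write $x^i$ for the head in direction $i$.

We sample a uniform point and a bounded number of distinct uniform directions. The *mass* of an event or function $F$ is $\langle F\rangle=n\mathbb EF$. The letter $x$ always restricts the point to $C$. If $i$ is a sampled direction and $J$ denotes the others, then for bounded $F$,
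$$\langle\mathbf 1_{\iota(w)=i}F(w,i,J)\rangle=\mathbb EF(w,\iota(w),J).\tag{4}$$
Thus an event of probability $\eta$ at the head accounts for mass $m\eta$ in $C$. It accounts for mass at most $\eta$ if at most one point of each active line is counted. For $F\ge0$, (4) also holds with $\le$ when $\iota(w)$ is replaced by any direction determined by $w$ and $J$.

An *$I$-cube* is obtained by letting the coordinates in $I$ vary. It is *clean* if it contains no $x\in C$ and $w\notin C$ with $j=\iota(w)\in I$ and $w_j=x_j$. Given $x$ and $I-j$, at most $q^{|I|-1}$ directions $j$ can violate this. So unclean cubes have mass $o(1)$.

By (4), with probability $1-o(1)$ a random cube avoids $C$, contains no point led in one of its directions, and is clean when extended in the leader direction of any of its points. We discard all these exceptional cases.

If a clean cube contains a head in one of its directions $j$, then $C$ uses exactly $m$ colors in coordinate $j$ of that cube. All its $j$-heads have the remaining color. Its heads in its other directions avoid that color.

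For $w\notin C$ and a direction $j$, define:

- $a=a(w,j)$, the number of points of the class of $w$ on its $j$-line;
- $b=b(w,j)$, the number of points $x$ on its active line with $j\in D(x)$.

By cleanness, the face through $w$ in directions $i=\iota(w)$ and $j$ contains exactly $a$ active $i$-lines and $b$ active $j$-lines. At its $j$-heads the two numbers are interchanged. If $b>0$, then $a\le m$. Put $a'=a\mathbf 1_{b>0}$.

**Proposition 3** *We have $\langle d\rangle=m$ and $\langle d^2\rangle=\mathbb Eb\le\mathbb Ea'\le(m^2+1)/q$.*

**Proof.** The equalities follow from (4). On a face with $a,b>0$, the sum of $b$ over the heads in both directions is $2ab$, while the sum of $a'$ is $a^2+b^2$. Other faces contribute nothing. Finally, the sum of $a'$ on a line is at most $m^2+1$. □

The Cauchy–Schwarz inequality gives $c\ge m^2/\langle d^2\rangle$, which proves (c).

### 3.2 Marks and defects

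From now on $q$ is large. For a sufficiently small absolute constant $\gamma>0$, put
$$k=\lfloor q^{2/3}\rfloor,\qquad r=\lfloor\gamma q^{1/3}\rfloor,\qquad \tau=(6k/q)^r.$$

An $I$-cube is *good* if one class $S$ contains more than half its points and, for every $j\in I$, some point of $S$ in the cube has $b(\cdot,j)>0$. Extend the cube in the leader direction of $S$. The $j$-heads of the extension have a common color $g_j$, which $S$ avoids. A good subcube with the same majority class has the same colors $g_j$. Define
$$Z_I(w)=\{j\in I:w_j=g_j\}$$
if the $I$-cube through $w$ is good, and $Z_I(w)=\emptyset$ otherwise.

Call $w$ *$j$-marked* if $Z_{\{j\}}(w)\ne\emptyset$. A $j$-line has at most one such point, and that point is outside the line's majority class. The *defect* is
$$e(w,j)=\begin{cases}0&\text{if $w$ is $j$-marked},\\ 1-\min(a,b)/m&\text{otherwise,}\end{cases}
\qquad\qquad\varepsilon=\mathbb Ee(w,j).$$
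Call $w$ *light* in direction $j$ if $\min(a,b)\le q/2$. An unmarked light point has defect at least $1/3$.

We call $(x,i,j)$ a *cross* if the two lines through $x$ are active and are the only active lines of its $\{i,j\}$-face, $x^i$ is $j$-marked, and $x^j$ is $i$-marked. Let $\chi$ be the mass of crosses.

**Proposition 4** $\ \langle d^2\rangle\le m^2/q+\chi-q\varepsilon/4$.

**Proof.** All points on a line that is not good are unmarked and light. So the probability $\sigma$ of being marked is at least $(1-3\varepsilon)/q$.

The $a-1$ classmates of a marked point on its line are unmarked and light. Thus $\mathbb E[a-1;\text{marked}]\le3\varepsilon$.

A face has at most one marked $i$-head. If it has one, all its $b$ heads in direction $j$ are light, and at most one of them is marked. Unless the face is that of a cross, $b$ is therefore at most twice the number of its unmarked light heads. By (4), both $\mathbb E[b;\text{marked}]$ and $\mathbb E[a';\text{marked}]$ are at most $\chi+O(\varepsilon)$.

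One of $\mathbb E[m-b;\text{unmarked}]$ and $\mathbb E[m-a';\text{unmarked}]$ is at least $m\varepsilon/2$. Proposition 3 now gives
$$\langle d^2\rangle\le m(1-\sigma)-m\varepsilon/2+\chi+O(\varepsilon).\qquad\square$$

Since $c=2m-\langle d^2\rangle+\langle(1-d)^2\rangle$, we obtain
$$c\ \ge\ q-\frac1q+\frac{q\varepsilon}{4}+\Big(\langle(1-d)^2\rangle-\chi\Big).\tag{5}$$
We will show that the last bracket is at least $1/q$, up to an error that the rest of (5) nearly absorbs. To do so, we bound it below by the second difference at zero of a polynomial that is close to $q\theta^s$ for $s=1,\dots,k$.

### 3.3 Cubes with few defects

A *box* is a product of sets of colors.

**Proposition 5** *There is an absolute $\eta_0>0$ with the following property. Let $H$ be an $I$-cube, $|I|\le k$, and let $B\subseteq H$ be a box of density at least $0.9$. Let $\eta$ be the average of $\sum_{j\in I}e(\cdot,j)$ on $B$, and suppose $\eta\le\eta_0$. Then $H$ is good, and its majority class $S$ has density at least $0.99$ in $B$. Moreover, in $B$:*

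- *the points outside $S$ with $Z_I=\emptyset$ have density $O(\eta)$;*
- *for each $j\in I$, the $j$-marked points of $S$ have density $O(\eta/q)$.*

**Proof.** For any partition of a box, changing coordinates one at a time gives
$$\Pr(\text{two independent points lie in different parts})\le\sum_j\Pr(\text{resampling coordinate $j$ changes the part}).\tag{6}$$

The $j$-marked points have density at most $2/q$ in $B$. At any other point, resampling coordinate $j$ in $B$ changes the class with probability at most $2(e+1/q)$. The right side of (6) is thus $O(\eta+k/q)$, so some class $S$ has density at least $0.99$. For each $j$, some unmarked point of $S$ has $e<1$, and hence $b>0$. So $H$ is good.

Remove the colors $g_j$ from $B$, obtaining a box $B'\supseteq S\cap B$. Let $u$ be the density of $B'\setminus S$ in $B'$. From an unmarked point of $S$, resampling in $B'$ leaves $S$ with probability at most $2e$. A marked point of $S$ lies on a line with at least $0.3q$ points in $B'\setminus S$, so such points have density at most $4u/q$.

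Applying (6) to $S$ and its complement in $B'$ gives $u(1-u)\le O(\eta)+4ku/q$. Hence $u=O(\eta)$. □

Call $w$ *exceptional for $I$* if $Z_I(w)=\emptyset$ but $w$ is not in the majority class of a good $I$-cube. Let $|I|=s\le k$. With $B=H$, the mean of $\eta$ is $s\varepsilon$. Therefore
$$\Pr(\text{cube not good}),\ \Pr(\text{exceptional})=O(s\varepsilon),\qquad 
\Pr(Z_I=\emptyset)=\theta^s+O(s\varepsilon).\tag{7}$$

Call a cube *full* if, in each of its directions, more than half its lines are active.

**Proposition 6** *Let $|I|=s\le k$.*

*(i) Choose $w$ uniformly and $x\in C$ uniformly on its active line. With probability $1-O(s\varepsilon)$, the condition $Z_I(w)=\emptyset$ implies that both the $I$-cube and the $(I+\iota(w))$-cube through $x$ are full.*

*(ii) If the $I$-cube through $x$ is full and $j\in I\cap D(x)$, then $Z_{I-j}(x^j)=\emptyset$.*

*(iii) For a given $j\in I$, the inactive $j$-lines that meet $C$ in full $I$-cubes have mass $O(s\varepsilon)$, counting one point per line.*

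*(iv) For $s\ge1$, the points of $C$ in full $I$-cubes have mass $q\theta^s+O(sq\varepsilon)$.*

**Proof.** (i) Apply Proposition 5 to the $I$-cube through $w$. At a cost of $O(s\varepsilon)$, we may assume that $\eta$ is below a small constant and that $w\in S$. The active lines of $S$ meet $C$ in $m$ parallel $I$-cubes. For the $t$th of these, let $q^sh_t$ count the pairs $(y,j)\in S\times I$ for which $j$ is inactive at the neighbor of $y$ in that cube.

The average of $h_t$ is $q^{-s}\sum_{y\in S,\,j\in I}(1-b(y,j)/m)=O(\eta)$. If $h_t\le0.1$, the $t$th cube is full. If the average is at most $0.1$, the extended cube is full. Markov's inequality proves (i).

(ii) The $j$-heads form a majority of one $(I-j)$-cube. The full cube has at most $m^s$ points of $C$, and the active lines in each direction cover more than half of them. So active $j$-lines meet active lines in every other direction, and the cube of $j$-heads is good.

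(iii) Such a line meets the cube of $j$-heads in an exceptional point. Apply (7) and (4), using the majority leader of that cube.

(iv) Fix $j\in I$. By (i), (ii) and (7), the points on active $j$-lines in full cubes have mass $m\theta^{s-1}+O(sq\varepsilon)$. The remaining points are bounded by (iii). □

### 3.4 Finding the marks with few queries

Suppose $w$ and a set $J$ of at most $k$ directions are known, while $I\subseteq J$ is accessible only by membership queries. Consider the following procedure, starting from $F=J$:

> Query the elements of $Z_F(w)$. If all belong to $I$, output $Z_F(w)$. Otherwise delete those outside $I$ from $F$ and repeat. Abort if more than $r$ distinct queries are needed.

**Proposition 7** *For random $w$ and $J$, and a random $s$-subset $I\subseteq J$, the procedure outputs $Z_I(w)$ except with probability $O(sk\varepsilon/q)+\tau$.*

**Proof.** Fix $I$, $J$ and a $J$-cube, and run the procedure without aborting. Given the history, the coordinates not yet found in any $Z_F$ are independent, and each is uniform on at least $q/2$ colors. Every round but the last finds a new direction. An abort therefore requires $r+1$ finds within $r+1$ rounds, which has probability at most
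$$\binom{k(r+1)}{r+1}(2/q)^{r+1}\le\tau.$$

Partition the $J$-cube according to the sequence of cubes visited. Each part $B$ is a box in its final cube $H$, with no restriction on the coordinates in $I$. Parts with more than $r+1$ rounds abort. Every other part has density at least $1-k(r+1)/q\ge0.9$ in $H$.

Apply Proposition 5 to these parts. The mean of $\eta$ over the partition is at most $k\varepsilon$. If $\eta\le\eta_0$, then any $I$-cube in $B$ where $S$ has no majority has at least a $1/2-s/q$ fraction of its points outside $S$ and avoiding all the colors $g_j$ of $H$. Such $I$-cubes make up an $O(\eta)$ fraction of $B$.

Together with (7), this shows that, except with probability $O(k\varepsilon)$, the $I$-cube and $H$ are good and have the same majority class. The answer is then correct throughout the $I$-cube. On any other $I$-cube, the answer and $Z_I$ are each nonempty on at most an $s/q$ fraction of the points. This gives the claimed bound. □

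Take $s=1$ and $|J|=k$. The run for $I=\{j\}$ agrees with the run for $I=\emptyset$ unless the latter queries $j$. So at most $r$ choices of $j$ give a nonempty output. By Proposition 7, the probability that $w$ is marked in more than a quarter of all directions is $O(\varepsilon+\tau)$.

For any other $w$, a point $x$ on its active line with $d(x)<1/2$ is inactive in at least $n/4$ directions in which $w$ is unmarked. There are at most $4m\,\mathbb E_je(w,j)$ such points. Hence
$$\langle d\,\mathbf 1_{d<1/2}\rangle=O(q\varepsilon+q\tau).\tag{8}$$

### 3.5 Extrapolating to dimension zero

Sample one extra direction $h$. For a function $F$, put
$$[F]=\left\langle\frac{\mathbf 1_{d(x)\ge1/2,\ h\in D(x)}}{d(x)}\,F\right\rangle .$$
The weight is at most $2$. If $F$ does not depend on $h$, then $[F]=\langle F\,\mathbf 1_{d\ge1/2}\rangle$.

Define $\Psi(I)\in\{0,1\}$ as follows. If $Z_I(x^h)=\emptyset$, let $\Psi(I)=1$. Otherwise let $j$ be the least element of $Z_I(x^h)$, and let $\Psi(I)=1$ exactly when $j\in D(x)$ and $Z_{I-j}(x^j)=\emptyset$. Write $\psi(s)=[\Psi(I)]$ for $|I|=s$.

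By cleanness, the heads $x^h$ belonging to one $I$-cube lie in one $I$-cube. Consequently,
$$\text{each $j$-line contains at most one $x$ with $h\in D(x)$ and $j\in Z_I(x^h)$.}\tag{9}$$

**Proposition 8** *There is a real polynomial $p$ of degree at most $2r$ such that*
$$\begin{aligned}
p(s)&=\psi(s)+O(sk\varepsilon+q\tau)&&(0\le s\le k),\\
\psi(s)&=q\theta^s+O(sq\varepsilon+q\tau)&&(1\le s\le k).
\end{aligned}$$

**Proof.** Sample $J$ of size $k$, and a random $s$-subset $I$ of it. In the definition of $\Psi$, compute the two sets $Z$ by the procedure of Section 3.4, run on $J$ and on $J-j$. Return $0$ on an abort. This is a decision tree of depth at most $2r$ in the membership bits of $I$.

A leaf specifying $u$ members and $v$ nonmembers is reached with probability $(s)_u(k-s)_v/(k)_{u+v}$, in falling factorial notation. Thus $[\,\cdot\,]$ of the output is a polynomial $p(s)$ of degree at most $2r$.

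Let $\eta=O(sk\varepsilon/q)+\tau$ be the error in Proposition 7. The first computation fails on mass $O(q\eta)$. By (9), if the first is correct, the second fails on mass $O(\eta)$ for each $j\in I$. This proves the first estimate.

By Proposition 6(ii), $\Psi(I)$ is the indicator that the $I$-cube through $x$ is full, except in three cases.

- $Z_I(x^h)=\emptyset$, but the cube is not full. This has mass $O(sq\varepsilon)$, by Proposition 6(i).
- Some $j\in Z_I(x^h)\cap D(x)$ has $Z_{I-j}(x^j)=\emptyset$, but the cube is not full. This has mass $O(s\varepsilon)$ for each $j$, by (9) and Proposition 6(i).
- The cube is full, but some $j\in Z_I(x^h)$ is inactive. This has mass $O(s\varepsilon)$ for each $j$, by (9) and Proposition 6(iii).

By (8) and Proposition 6(iii), points with $d<1/2$ in full cubes have mass $O(sq\varepsilon+q\tau)$. Now apply Proposition 6(iv). □

**Proposition 9** $\ \psi(0)-2\psi(1)+\psi(2)\le\langle(1-d)^2\rangle-\chi+O(\varepsilon)$.

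**Proof.** Sample $i,j$, and write $Z=Z_{\{i,j\}}(x^h)$. We first show that three events, and their images under exchanging $i$ and $j$, have mass $O(\varepsilon)$.

**$E_1$: $x^h$ is $j$-marked and $Z=\emptyset$.** Either the face through $x^h$ is not good, or its majority class differs from that of the $j$-line through $x^h$. So this line has at least $q/2-1$ exceptional points, and only one marked point. By (7), the event has probability $O(\varepsilon/q)$ at the head, and hence mass $O(\varepsilon)$.

**$E_2$: $i\in Z\cap D(x)$, $j\notin D(x)$, $x^h$ is $j$-marked, and $x^i$ is not $j$-marked.** Within an $\{i,j\}$-face, the conditions on $x^h$ determine first $x_i$ and then $x_j$. So there is at most one such $x$. The $i$-heads of this face have $b\le m-1$. Their total defect is at least $1/3$: use $x^i$ if $a\le q/2$, and otherwise the at least $a-1$ unmarked heads. Apply (4).

**$E_3$: $(x,i,j)$ is a cross, $Z=\emptyset$, and $x^h$ is not $i$-marked.** There are three cases, and each has mass $O(\varepsilon)$ by (4) and (7).

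1. Suppose $a(x^h,i)\le q/2$. Let the $\{h,i\}$-face have $\beta$ active $i$-lines. Each carries at most one cross with direction $j$. All $\beta$ heads are light in direction $h$, and at most one is marked. Together with $x^h$, the face has at least $\beta$ unmarked light heads.

2. Suppose $a(x^h,i)>q/2$ and $x^h$ is exceptional for $\{i,j\}$. Its $i$-line then contains at least $q/2-1$ exceptional points with leader $h$. The $\{h,i,j\}$-cube contains at most $q$ crosses in directions $i,j$.

3. Otherwise $x^h$ is in the majority class $S$ of a good $\{i,j\}$-face. The parallel face through $x$ has only one active $j$-line. So at least $q^2/2-2q$ points of $S$ are not $j$-marked and have $j$ inactive at their neighbor in that face. This contributes $1/m$ to $1-b/m\le e$ at each of them. Different crosses lie in different faces, so their contributions add.

Outside these events, we claim that
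$$1-\Psi(\{i\})-\Psi(\{j\})+\Psi(\{i,j\})\le\mathbf 1_{i,j\notin D(x)}-\mathbf 1_{\rm cross}.\tag{10}$$
Note that $\Psi(\{j\})=0$ exactly when $j$ is inactive at $x$ and $x^h$ is $j$-marked.

- If both directions are active, (10) can fail only at a cross with $Z=\emptyset$, which lies in $E_1$ or $E_3$.
- If only $i$ is active, failure requires $\Psi(\{j\})=0$ and $\Psi(\{i,j\})=1$, which gives $E_1$ or $E_2$.
- If neither is active, failure gives $E_1$.

Apply $[\,\cdot\,]$ to (10). The omitted points, where $d<1/2$, contribute at least $(1-d)^2-d^2\ge0$ to the right side of the proposition. □

**Proof of (b).** Put
$$u(s)=p(s)-q\sum_{t=0}^{2r}\binom st(-1/q)^t .$$
For integers $0\le s\le k$, the subtracted term is within $q\tau$ of $q\theta^s$. Its second difference at zero is $1/q$. By Proposition 8, $|u(s)|\le As$ for $s=1,\dots,k$, where $A=O(q\varepsilon+q\tau)$.

Write $u(s)=u(1)+(s-1)v(s)$. Then $|v(s)|\le3A$ for $s=2,\dots,k$. Let $V=\max_{[0,k]}|v|$. Markov's inequality for polynomials of degree at most $2r$ gives $|v'|\le8r^2V/k$ on $[0,k]$. Hence $V\le3A+16r^2V/k$, and $V\le6A$ when $\gamma$ is small. It follows that
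$$|u(0)-2u(1)+u(2)|=|v(2)-v(0)|=O(\gamma^2A).$$

Propositions 8 and 9 now give
$$\langle(1-d)^2\rangle-\chi\ \ge\ \frac1q-O(\gamma^2q\varepsilon+k\varepsilon+q\tau).$$
Substitute this into (5). For small $\gamma$ and large $q$, the term $q\varepsilon/4$ absorbs both errors involving $\varepsilon$. Therefore $c\ge q-O(q\tau)$. Since
$$\tau\le(6q^{-1/3})^{\lfloor\gamma q^{1/3}\rfloor},$$
part (b) follows with $\kappa=\gamma/4$. □

## 4 Variations

**A color that is never declared.** For strategies that never declare some fixed color, the optimal constant is exactly $q$. Map each winning configuration to the point of its active line where the leader wears that color. Apart from an exponentially small fraction of $Q^n$, each point of $C$ has at most $(1+o(1))n/q$ preimages. So the losing probability is at least $(q-o(1))/n$. The strategies of Section 2.3 declare only $0$, and approach this bound. By (b), the freedom to declare every color improves the constant by at most $q^{-\kappa q^{1/3}}$ for large $q$.

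**The exact constant.** For $q=2$ the constant is $1$, as explained in [1]. We conjecture that $nP(n,q)\to q$ for every $q\ge3$. Our argument falls short of this through the term $\tau$, which comes from cutting off the decision trees at $r$ queries. For $q=3$, the theorem places all limit points in $[12/5,3]$.
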